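\documentclass[12pt,twoside]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\dbar}{\overline\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Monotonicity of minimal $L^p$-integrals]{A Banach bundle approach to the monotonicity of minimal $L^p$-integrals and sharp $L^p$-extension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nguyen and Wang proved a monotonicity theorem for minimal $L^2$-integrals modulo multiplier ideals on quasi-complete K\"ahler manifolds. We determine what happens in $L^p$ for every $p>0$. The theorem holds exactly for $1\le p\le 2$. For $p<1$ it holds up to a polynomial loss, whose optimal degree is $1-p$, and for $p>2$ no uniform estimate survives. We also find the smallest subspace that can replace the multiplier ideal. The key step is a version for arbitrary Banach spaces of a finite dimensional lemma of Berndtsson, which solves a problem left open by Nguyen and Wang. The applications are sharp $L^p$ theorems on strong openness and on extension from non-reduced subvarieties, and a non-compact form of Berndtsson's spectral picture of multiplier ideals.
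\end{abstract}

\maketitle

\section{Introduction}

This paper is about a monotonicity principle that lies behind the sharp forms of two basic results. One is the Ohsawa-Takegoshi extension theorem \cite{OT}, whose optimal constant was found by B\l ocki \cite{Bl} and Guan-Zhou \cite{GZ1}. The other is the strong openness theorem of Guan-Zhou \cite{GZ2}, whose sharp effective form is due to Guan \cite{Gu}. Berndtsson's convexity theorem \cite{B1} has been applied to both subjects, see \cite{BL} for extension and \cite{B2} for openness. In section 5 of \cite{B2}, Berndtsson suggested that multiplier ideals should correspond to the spectral subspaces of an operator that describes a positively curved family of norms at infinity. He treated finite dimensional spaces, and hence compact K\"ahler manifolds, in \cite{B3}. Nguyen and Wang \cite{NW} extended the resulting monotonicity of minimal $L^2$-integrals to quasi-complete K\"ahler manifolds. They singled out an infinite dimensional version of \cite[Lemma 2.3]{B3} as the main obstacle to Berndtsson's picture, left it as an open problem, and went around it with a $\dbar$-estimate.

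We solve this problem for every Banach space, assuming only that the dual norms are logarithmically convex. We call the result the Filtration theorem (Theorem \ref{th:F}). As it needs no inner product, it allows us to leave $L^2$. Our main theorem (Theorem A) says that the monotonicity holds for minimal $L^p$-integrals if and only if $1\le p\le 2$, and it describes all the subspaces modulo which it holds. For $p<1$, the range relevant to $m$-canonical forms with $m\geq3$, it gives the exact order of the loss. The two applications in \cite{NW} then extend to $1\le p\le2$ with the same sharp constants (Theorems B and C). For $p=2$ we construct the operator predicted by Berndtsson and obtain an inequality that involves all the jumping numbers at once (Theorem D).

Let us describe the closest earlier work. In $L^2$, Guan \cite{Gu} proved that minimal integrals over sub-level sets of plurisubharmonic functions have a concavity property, which implies monotonicity. Optimal extension from sub-level sets was studied by Xu-Zhou \cite{XZ1,XZ2}. Their second paper treats quasi-plurisubharmonic functions on weakly pseudoconvex K\"ahler manifolds under weaker curvature assumptions than those of \cite{NW}; we keep the assumptions of \cite{NW}. For $L^2$-extension from non-reduced subvarieties see \cite{De,Ho,ZZ}. In $L^p$, strong openness is due to Forn\ae ss \cite{Fo}, and Guan-Yuan \cite{GY} made it effective in terms of minimal $L^2$-integrals with an auxiliary weight (see also \cite{BG}). Extension in $L^p$ from reduced subvarieties follows from the $L^2$ theorem by a change of weight due to Berndtsson-P\u aun \cite{BP}, see \cite{GZ1,Xi}. Neither of these routes leads directly to Theorem A. The change of weight alters the multiplier ideal, and Guan's concavity is false in $L^1$ (Proposition \ref{pr:conc}).

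The paper is arranged as follows. Section 2 contains the statements and the proofs of Theorems B and C. In section 3 we show that the $L^p$-Bergman spaces form a positively curved Banach bundle, and we deduce the case $1\le p\le2$ of the main theorem, and Theorem D, from the Filtration theorem. The latter is proved in section 4. Section 5 deals with $p<1$, with $p>2$, and with the failure of concavity.

\section{Filtration theorem, main theorem and applications}

Manifolds are connected, plurisubharmonic (psh) weights are not identically $-\infty$, and the words increasing and decreasing are used in the weak sense. We write $\DD$ for the unit disc and $d\sigma$ for the area measure on $\CC$.

\subsection{Quasi-complete K\"ahler manifolds and the Filtration theorem}

We first recall the setting of \cite{NW}.

\begin{definition}\label{de:qck}
A K\"ahler manifold $(X,\omega)$ is \emph{quasi-complete K\"ahler} (qck) if one can find open sets $X_j$ increasing to $X$, K\"ahler forms $\omega_j\ge\omega$ on $X_j$, and functions $\chi_j\in C_0^\infty(X_j,[0,1])$ with $\sup|\dbar\chi_j|_{\omega_j}\to0$, such that on each compact set $\omega_j\to\omega$ uniformly and $\chi_j=1$ for large $j$.
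\end{definition}

The class contains all manifolds that admit a complete K\"ahler metric, and it is stable under removing analytic subsets \cite[section 2.1]{NW}. If $X$ is qck then so is $X\times\DD$: add the Poincar\'e metric to $\omega$ and $\omega_j$, and multiply $\chi_j$ by exhausting cut-off functions on $\DD$ whose Poincar\'e gradients tend uniformly to zero. The theorem that we shall improve is the following, where $\mathcal I(\psi)$ denotes the multiplier ideal sheaf.

\begin{theorem}[{\cite[Theorem A]{NW}, see also \cite{Ng}}]\label{th:NW}
Suppose that $X$ is an $n$-dimensional qck manifold, $e^{-\phi}$ is a singular metric on a line bundle $L$, and $G\le0$ is a function such that $\phi$ and $\phi+\lambda G$ are psh. If $0\le\alpha<\lambda$ and $F$ is a holomorphic section of $K_X+L$ with $\int_Xi^{n^2}F\wedge\bar F e^{-\phi}<\infty$, then
$$
e^{-\alpha t}\inf\left\{\int_X i^{n^2}u\wedge\bar u\,e^{-\phi-\lambda\max\{G-t,0\}}:\ u-F\in H^0(X,\mathcal O(K_X+L)\otimes\mathcal I(\phi+\alpha G))\right\}
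$$
is a decreasing function of $t\in\R$.
\end{theorem}

We use this theorem once, on $X\times\DD$ with $G=\log|\zeta|^2$, and it is our only input from $\dbar$-theory. The other ingredient is pure functional analysis. Here and below, a norm and its dual norm are denoted by the same symbol.

\begin{theorem}[The Filtration theorem]\label{th:F}
Let $B$ be a Banach space, and let $\|\cdot\|_t$ be equivalent norms on $B$, indexed by an interval containing $(-\infty,0]$. Assume that $t\mapsto\log\|\xi\|_t$ is convex for every non-zero $\xi\in B^*$. Then for $a\in\R$ and $\xi\in B^*$ the following are equivalent:
\begin{enumerate}[(i)]
\item $e^{at}\|\xi\|_t$ is increasing in $t$;
\item $\xi(v)=0$ whenever $\liminf_{t\to-\infty}e^{-at}\|v\|_t=0$;
\item $\xi(v)=0$ whenever $\|v\|_t=O(e^{bt})$ as $t\to-\infty$ for some $b>a$.
\end{enumerate}
Consequently, if $0<p<\infty$ and $S$ is the closure of $\{v:\int_{-\infty}^0e^{-pat}\|v\|_t^p\,dt<\infty\}$, then (i) holds if and only if $\xi$ vanishes on $S$, and $e^{-at}\|[v]\|_t$ is decreasing for every $[v]\in B/S$.
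\end{theorem}

\noindent\textbf{Remark.} \emph{In the form in which it is used in \cite[section 3.3]{NW}, Lemma 2.3 of \cite{B3} is the estimate $\|[v]\|_0\le C_\varepsilon e^{-(a+\varepsilon)t}\|[v]\|_t$, $t<0$, for finite dimensional Hilbert spaces. Theorem \ref{th:F} gives it in every Banach space, with $\varepsilon=0$ and constant $1$. No smoothness, reflexivity or growth condition is required.}

\subsection{The main theorem}

Let $0<p<\infty$ and let $E$ be a holomorphic line bundle on $X$. A \emph{$p$-weight} $\phi$ on $E$ assigns a function to each coordinate chart with a frame of $E$, in such a way that for every section $u$ the local measures $|u|^pe^{-\phi}dV$ agree on overlaps. Here $dV$ is the Lebesgue measure of the chart, which we omit from the notation. Local representatives of $\phi$ differ by pluriharmonic functions, so it makes sense to say that $\phi$ is psh. If $E$ is the trivial bundle over a domain in $\CC^n$, a $p$-weight is just a function. If $p=2/m$ and $E=mK_X+L$, then $\phi$ is a $p$-weight precisely when $e^{-m\phi}$ is a metric on $L$. The case $m=1$ is that of Theorem \ref{th:NW}.

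\emph{From now on, $X$ is qck, $\phi$ is a psh $p$-weight on $E$, and $G\le0$ is a function such that $\phi+\lambda G$ is psh for a constant $\lambda>0$.} Put
$$
\phi_t:=\phi+\lambda\max\{G-t,0\}=\max\{\phi+\lambda G-\lambda t,\phi\},\qquad \|u\|_t^p:=\int_X|u|^pe^{-\phi_t},
$$
and let $A^p$ be the space of holomorphic sections of $E$ with $\|u\|_0<\infty$. We have
\begin{equation}\label{eq:equiv}
e^{-\lambda(s-t)}\|u\|_s^p\le\|u\|_t^p\le\|u\|_s^p,\qquad t\le s.
\end{equation}
For $0<\alpha<\lambda$, Fubini's theorem gives the identity (cf. \cite{B2,NW})
\begin{equation}\label{eq:fub}
\int_{-\infty}^0e^{-\alpha t}\|u\|_t^p\,dt=\frac{\lambda}{\alpha(\lambda-\alpha)}\int_X|u|^pe^{-\phi-\alpha G}-\frac1\alpha\|u\|_0^p,\qquad u\in A^p.
\end{equation}
Let $\mathcal I_p(\psi)$ be the ideal sheaf of germs $f$ for which $|f|^pe^{-\psi}$ is locally integrable. We consider three subspaces of $A^p$:
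\begin{gather*}
W_\alpha:=\Big\{u\in A^p:\int_X|u|^pe^{-\phi-\alpha G}<\infty\Big\},\qquad S_\alpha:=\overline{W_\alpha},\\
J_\alpha:=A^p\cap H^0(X,\mathcal O(E)\otimes\mathcal I_p(\phi+\alpha G)).
\end{gather*}
By Cartan's theorem \cite{GR}, membership in an ideal of $\mathcal O_{X,x}$ is preserved under locally uniform limits. Hence $S_\alpha\subset J_\alpha$. For a subspace $S$ and $F\in A^p$, the \emph{minimal $L^p$-integrals} are
$$
M_S(F,t):=\inf\{\|\tilde F\|_t^p:\tilde F-F\in S\},\qquad M_\alpha:=M_{W_\alpha}=M_{S_\alpha}.
$$
To measure a possible failure of monotonicity, put for $\ell>0$
$$
\Gamma_p(\ell):=\sup\frac{e^{-\alpha s}M_\alpha(F,s)}{e^{-\alpha t}M_\alpha(F,t)}.
$$
The supremum is over all data $(X,E,\phi,G,\lambda,\alpha)$ as above, all $F\in A^p\setminus S_\alpha$, and all $t<s$ with $\alpha(s-t)=\ell$. We can now state our main theorem.

\medskip
\noindent\textbf{Theorem A.} {\itshape
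\begin{enumerate}[(1)]
\item Let $1\le p\le2$ and $0<\alpha<\lambda$. Then for every $F\in A^p$,
$$
\R\ni t\mapsto e^{-\alpha t}\inf\Big\{\|\tilde F\|_t^p:\ \tilde F\in A^p,\ \int_X|\tilde F-F|^pe^{-\phi-\alpha G}<\infty\Big\}
$$
is decreasing. More precisely, for a closed subspace $S\subset A^p$, the function $e^{-\alpha t}M_S(F,t)$ is decreasing for every $F\in A^p$ if and only if $S\supset S_\alpha$.
\item Let $0<p<1$. There are constants $c_p,C_p>0$, depending only on $p$, such that
$$
c_p(1+\ell)^{1-p}\le\Gamma_p(\ell)\le C_p(1+\ell)^{1-p},\qquad\forall\ \ell>0.
$$
\item Let $p>2$. Then $\Gamma_p(\ell)=\infty$ for every $\ell>0$.
\end{enumerate}
Statements (2) and (3) remain true if $\Gamma_p$ is defined with $J_\alpha$ in place of $S_\alpha$.}

\medskip

Theorem \ref{th:NW} is the case $p=2$, $S=J_\alpha$ of (1), apart from the trivial value $\alpha=0$. Even for $p=2$ the inclusion $S_\alpha\subset J_\alpha$ can be strict, since $J_\alpha$ does not see the behaviour of $G$ at the ends of $X$. For example, on the punctured disc with $\phi=0$ and $G=\log|z|^2$ we have $J_1=A^2$ and $S_1=zA^2$. For psh $G$, related $L^2$ results at boundary points can be found in \cite{BG2} and its references.

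\medskip
\noindent\textbf{Remark.} \emph{One cannot deduce (1) by applying Theorem \ref{th:NW} on $X$ with the weight $\phi+(2-p)\log|F|$. For $p=1$, $F=1$, $\phi=0$, $G=\log|z|^2$ and $\alpha=3/2$, this would replace the ideal $(z^2)$ by $(z)$.}

\medskip

The following example shows that the exponent $\alpha$ in (1) cannot be lowered. It also gives equality in Theorems B and C below.

\begin{example}\label{ex:flat}
Take $X=\CC$, $\lambda>1$, $\phi=\lambda\max\{\log|z|^2,0\}$, $G=\min\{\log|z|^2,0\}$ and $F=1$. Then $W_1=J_1=\{u\in A^p:u(0)=0\}$, and $\phi_t=\lambda\max\{\log|z|^2-t,0\}$ for $t\le0$. The submean inequality gives
$$
M_1(F,t)=\|F\|_t^p=\frac{\pi\lambda}{\lambda-1}\,e^t,\qquad t\le0.
$$
In particular, $\Gamma_p\ge1$ for all $p$.
\end{example}

\subsection{Sharp strong openness, sharp $L^p$-extension, and Berndtsson's picture}

Our first two applications reduce to Theorems B and C of \cite{NW} when $p=2$, and they are derived from the main theorem as in that paper.

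\medskip
\noindent\textbf{Theorem B.} {\itshape Let $1\le p\le2$, $0<\beta<\lambda$, $F\in W_\beta$ and $o\in X$. Assume that $\alpha_0:=\sup\{\alpha\geq 0:F_o\in\mathcal I_p(\phi+\alpha G)_o\}<\lambda$. Then
$$
I_0:=\inf\Big\{\|\tilde F\|_0^p:\ \tilde F\in A^p,\ (\tilde F-F)_o\in\bigcup_{\alpha_0<\alpha<\lambda}\mathcal I_p(\phi+\alpha G)_o\Big\}
$$
is positive, and
$$
\alpha_0-\beta\ge\frac{I_0}{\frac{\lambda}{\beta(\lambda-\beta)}\int_X|F|^pe^{-\phi-\beta G}-\frac1\beta\int_X|F|^pe^{-\phi}}.
$$}

\begin{proof}
The union is an ideal that does not contain $F_o$, so $I_0>0$ by Cartan's theorem. For $\alpha_0<\alpha<\lambda$ and $t\le0$, Theorem A gives
$$
\|F\|_t^p\ge M_\alpha(F,t)\ge e^{\alpha t}M_\alpha(F,0)\ge e^{\alpha t}I_0.
$$
Integrate against $e^{-\beta t}dt$, use \eqref{eq:fub}, and let $\alpha$ decrease to $\alpha_0$.
\end{proof}

In the next theorem, the subspace defined by $\mathcal I_p(\phi+G)$ need not be reduced. The case $p=1$ covers twisted bicanonical forms.

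\medskip
\noindent\textbf{Theorem C.} {\itshape Let $1\le p\le2$ and $\lambda>1$. For every $F\in A^p$ there is $\tilde F\in A^p$ with $\tilde F-F\in H^0(X,\mathcal O(E)\otimes\mathcal I_p(\phi+G))$ and
\begin{equation}\label{eq:C}
\int_X|\tilde F|^pe^{-\phi}\le\frac{\lambda}{\lambda-1}\limsup_{s\to-\infty}e^{-s}\int_{G<s}|F|^pe^{-\phi}.
\end{equation}}

\begin{proof}
Put $g(s):=e^{-s}\int_{G<s}|F|^pe^{-\phi}$. We may assume that the upper limit is finite, and then $g$ is bounded on $\R$. By Theorem A and Fubini's theorem, for $t\le0$,
$$
M_1(F,0)\le e^{-t}\|F\|_t^p=\lambda\int_0^\infty g(t+x)e^{-(\lambda-1)x}\,dx.
$$
Letting $t\to-\infty$, we see from Fatou's lemma that $M_1(F,0)$ is at most the right-hand side of \eqref{eq:C}. A minimizing sequence for $M_1(F,0)$ has a locally uniformly convergent subsequence. Its limit $\tilde F$ satisfies \eqref{eq:C} by Fatou's lemma, and $\tilde F-F\in J_1$ by Cartan's theorem.
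\end{proof}

Finally, let $p=2$. Equip $A^2$ with the inner product $(\cdot,\cdot)$ of $\|\cdot\|_0$, and define positive operators $h_t$ by $\|u\|_t^2=(h_tu,u)$. For $0<\alpha<\lambda$ let $P_\alpha$ be the orthogonal projection onto $S_\alpha^\perp$, so that $\|P_\alpha F\|_0^2=M_\alpha(F,0)$. Put $P_\alpha=0$ for $\alpha\le0$ and $P_\alpha=\mathrm{Id}$ for $\alpha\ge\lambda$.

\medskip
\noindent\textbf{Theorem D.} {\itshape The family $P_\alpha$ is a right-continuous resolution of the identity. The operator $\Lambda:=\int\alpha\,dP_\alpha$ satisfies
\begin{equation}\label{eq:D}
h_t\ge e^{t\Lambda}\quad\text{for all }t\le0,\qquad\text{and}\qquad\lim_{t\to-\infty}\frac{\log h_t}{t}=\Lambda\quad\text{strongly}.
\end{equation}
In particular, $S_\alpha$ is the spectral subspace of $\lim t^{-1}\log h_t$ for the interval $(\alpha,\lambda]$, and
\begin{equation}\label{eq:D2}
\|F\|_t^2\ge e^{\lambda t}\|F\|_0^2+|t|\int_0^\lambda e^{\alpha t}M_\alpha(F,0)\,d\alpha,\qquad F\in A^2,\ t\le0.
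\end{equation}}

Since $M_\alpha(F,0)$ is increasing in $\alpha$ and at most $\|F\|_0^2$, the right-hand side of \eqref{eq:D2} dominates each of the lower bounds $e^{\alpha t}M_\alpha(F,0)$ that come from monotonicity. For the finite dimensional theory, see \cite{B3}.

\medskip
\noindent\textbf{Remark.} \emph{In infinite dimensions the integrable sections themselves need not form a spectral subspace, so the closure is essential. On $\DD$, take $\phi=0$ and $G=\log|(1-z)/2|^2$. The functions $1-z^k$ lie in $W_1$ and converge in $A^2$ to $1\notin W_1$.}

\section{Banach bundle approach to complex Brunn-Minkowski theory and proof of the main theorem for $1\le p\le2$}

In this section we take the Filtration theorem for granted. We regard $A^p\times\CC$ as a trivial bundle with the norm $\|\cdot\|_{\re\tau}$ on the fibre over $\tau$, and our first task is to show that it is positively curved.

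\subsection{An extension lemma}

The observation that a minimal $L^p$-extension is a minimal $L^2$-extension for a modified weight comes from the method of \cite{BP}, see \cite{Xi}. We combine it with Theorem \ref{th:NW}. The case $r=0$ of the resulting lemma is the optimal $L^p$-extension from a fibre, as in \cite{GZ1}. The case where $r$ is close to $1$ will be needed for $p<1$.

\begin{lemma}\label{le:ext}
Let $0<p\le2$ and $F\in A^p$, and let $x$ be a harmonic function on $\DD$ that is bounded from above. Then there is a holomorphic section $V$ of the pull-back of $E$ to $X\times\DD$ whose slices $V_\zeta:=V(\cdot,\zeta)$ satisfy $V_0=F$ and
\begin{equation}\label{eq:ext}
\frac1\pi\int_{r<|\zeta|<1}\|V_\zeta\|^p_{x(\zeta)}\,d\sigma\le(1-r^2)\|F\|^p_{x(0)},\qquad0\le r<1.
\end{equation}
The Taylor series of $\zeta\mapsto V_\zeta$ converges in $A^p$, locally uniformly on $\DD$.
\end{lemma}

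\begin{proof}
We may assume that $F\ne0$. The weight $\Phi(z,\zeta):=\phi_{x(\zeta)}(z)$ is psh on $Y:=X\times\DD$. Let $\mu$ be the infimum of
$$
I(U):=\frac1\pi\int_\DD\|U_\zeta\|^p_{x(\zeta)}\,d\sigma
$$
over all holomorphic sections $U$ on $Y$ with $U_0=F$. The choice $U_\zeta\equiv F$ shows that $\mu<\infty$. Since $\Phi$ is locally bounded from above, Montel's theorem and Fatou's lemma give a minimizer $V$.

For $\rho<\rho'<1$, the function $g_\rho:=\max_{|\zeta|\le\rho}|V_\zeta|$ satisfies $g_\rho^p\le C\int_{|\zeta|<\rho'}|V_\zeta|^pd\sigma$ pointwise on $X$. Hence $\|g_\rho\|_0<\infty$. By Cauchy's inequality, the $k$-th Taylor coefficient of $V_\zeta$ has norm at most $\rho^{-k}\|g_\rho\|_0$. This proves the last assertion. In view of \eqref{eq:equiv}, it also shows that $\|V_\zeta\|^p_{x(\zeta)}$ is continuous in $\zeta$.

Let $\nu$ be the measure $\pi^{-1}|V|^pe^{-\Phi}d\sigma$ on $Y$, which has total mass $\mu$. If $U_0=F$, then H\"older's inequality gives
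$$
\mu\le I(U)=\int_Y|U/V|^pd\nu\le\Big(\int_Y|U/V|^2d\nu\Big)^{p/2}\mu^{1-p/2},
$$
and therefore
\begin{equation}\label{eq:min2}
\int_Y|U/V|^2d\nu\ge\mu.
\end{equation}
Put $\Psi:=\Phi+(2-p)\log|V|$. It is psh because $p\le2$. Moreover, $|U/V|^2d\nu=\pi^{-1}|U|^2e^{-\Psi}d\sigma$, so $e^{-\Psi}$ is a metric on $E-K_Y$. Sections of $\mathcal I(\Psi+\log|\zeta|^2)$ vanish on $\{\zeta=0\}$. We apply Theorem \ref{th:NW} on the qck manifold $Y$ to the section $V$, the weight $\Psi$ and the function $\log|\zeta|^2$, with $\alpha=1$ and an arbitrary $\lambda'>1$. Together with \eqref{eq:min2}, it gives
$$
\mu\le e^{-t}\int_Ye^{-\lambda'\max\{\log|\zeta|^2-t,0\}}d\nu,\qquad t<0.
$$
Letting $\lambda'\to\infty$, we get $\nu(|\zeta|\le r)\ge r^2\mu$ for $0<r<1$. As $r\to0$, this yields $\mu\le\|F\|^p_{x(0)}$ by continuity. It also yields $\nu(|\zeta|>r)\le(1-r^2)\mu$, and \eqref{eq:ext} follows.
\end{proof}

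\subsection{Positively curved Banach bundles}

We now use the argument by which Guan-Zhou \cite{GZ1} derived Berndtsson's subharmonicity theorem from optimal extension.

\begin{proposition}\label{pr:pos}
Let $1\le p\le2$ and let $\xi:\CC\to(A^p)^*$ be holomorphic. Then $\psi(\tau):=\log\|\xi(\tau)\|_{\re\tau}$ is subharmonic or identically $-\infty$. In particular, $\log\|\xi\|_t$ is convex in $t$ for every fixed non-zero $\xi\in(A^p)^*$.
\end{proposition}

\begin{proof}
By \eqref{eq:equiv}, $e^\psi$ is continuous. Fix $\tau_0\in\CC$, $\rho>0$ and $F\in A^p$ with $\|F\|_{\re\tau_0}=1$. Put $\tau=\tau_0+\rho\zeta$ and take $V$ from Lemma \ref{le:ext} with $x=\re\tau$. The function $\zeta\mapsto\xi(\tau)(V_\zeta)$ is holomorphic, so
$$
\log|\xi(\tau_0)(F)|\le\frac1\pi\int_\DD\psi(\tau_0+\rho\zeta)\,d\sigma+\frac1{p\pi}\int_\DD\log\|V_\zeta\|^p_{x(\zeta)}\,d\sigma.
$$
The last term is at most zero by Jensen's inequality and \eqref{eq:ext} with $r=0$. Taking the supremum over $F$, we obtain the submean inequality for $\psi$.
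\end{proof}

\subsection{Proof of Theorem A (1)}

By Proposition \ref{pr:pos}, the Filtration theorem applies to $B=A^p$ with $a=\alpha/p$. By \eqref{eq:fub}, the subspace that appears there is $S_\alpha$. Thus, for $\xi\in(A^p)^*$,
\begin{equation}\label{eq:dual}
\xi|_{S_\alpha}=0\iff e^{\alpha t}\|\xi\|_t^p\ \text{ is increasing on }\R.
\end{equation}
Let $S$ be a closed subspace, which we may assume to be proper. The Hahn-Banach theorem gives
$$
e^{-\alpha t}M_S(F,t)=\sup\left\{\frac{|\xi(F)|^p}{e^{\alpha t}\|\xi\|_t^p}:\ \xi\ne0,\ \xi|_S=0\right\}.
$$
If $S\supset S_\alpha$, this is a supremum of decreasing functions, hence decreasing.

Conversely, assume that $e^{-\alpha t}M_S(F,t)$ is decreasing for every $F$, and take $F\in W_\alpha$. Then $M_S(F,0)\le e^{-\alpha t}\|F\|_t^p$ for $t\le0$. The right-hand side is integrable on $(-\infty,0)$ by \eqref{eq:fub}. Hence $M_S(F,0)=0$, that is, $F\in S$. \qed

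\subsection{Proof of Theorem D}

\emph{Step 1: right-continuity.} The projections $P_\alpha$ increase with $\alpha$. Let $0\le\alpha<\lambda$, and suppose that $\xi$ vanishes on $S_\beta$ for all $\beta\in(\alpha,\lambda)$. Letting $\beta$ decrease to $\alpha$ in \eqref{eq:dual}, we see that $e^{\alpha t}\|\xi\|_t^2$ is increasing. If $\alpha>0$, then $\xi$ vanishes on $S_\alpha$ by \eqref{eq:dual}. If $\alpha=0$, then $|\xi(u)|\le\|\xi\|_0\|u\|_t$ for $t\le0$. Since $\|u\|_t\to0$ as $t\to-\infty$ by dominated convergence, we get $\xi=0$. In both cases, $P_\beta\to P_\alpha$ strongly as $\beta$ decreases to $\alpha$.

\smallskip

\emph{Step 2: the inequality.} We compare with a flat metric by means of the maximum principle, an idea from \cite{B2}. Fix $t<0$, $F\ne0$ and a partition $0=\alpha_0<\dots<\alpha_N=\lambda$. Put
$$
F_j:=(P_{\alpha_j}-P_{\alpha_{j-1}})F,\qquad\xi_j:=(\,\cdot\,,F_j),\qquad R:=\sum_{j=1}^Ne^{\alpha_jt}\|F_j\|_0^2.
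$$
For $x\le0$ we have $e^{\alpha_jx}\|\xi_j\|_x^2\le\|\xi_j\|_0^2$, by \eqref{eq:dual} if $j<N$ and by \eqref{eq:equiv} if $j=N$. Hence the norm $\|\xi(\tau)\|_{\re\tau}$ of
$$
\xi(\tau):=\sum_{j=1}^Ne^{\alpha_j(\tau+t)/2}\xi_j
$$
is bounded on the half-plane $\re\tau\le0$. The $F_j$ are orthogonal, so this norm equals $\sqrt R$ on the imaginary axis. Proposition \ref{pr:pos} and the Phragm\'en-Lindel\"of principle give $\|\xi(t)\|_t\le\sqrt R$. Therefore
$$
R=\xi(t)(F)\le\sqrt R\,\|F\|_t,
$$
that is, $R\le\|F\|_t^2$. As the mesh of the partition tends to zero, $R$ tends to $(e^{t\Lambda}F,F)$. This proves that $h_t\ge e^{t\Lambda}$, and \eqref{eq:D2} is the same inequality after an integration by parts.

\smallskip

\emph{Step 3: the limit.} For $t<0$ put $\Lambda_t:=t^{-1}\log h_t$. Since the logarithm is operator monotone, \eqref{eq:equiv} and Step 2 give $0\le\Lambda_t\le\Lambda\le\lambda$. For $0<\alpha<\lambda$ let $Q_{t,\alpha}$ be the spectral projection of $\Lambda_t$ for the interval $[0,\alpha]$. If $u\in W_\alpha$, then
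$$
\|Q_{t,\alpha}u\|_0^2\le e^{-\alpha t}(e^{t\Lambda_t}u,u)=e^{-\alpha t}\|u\|_t^2\to0,\qquad t\to-\infty,
$$
by dominated convergence, because $e^{-\alpha t-\phi_t}\le e^{-\phi-\alpha G}$. By density, $Q_{t,\alpha}u\to0$ for all $u\in S_\alpha$. Thus $\limsup\|Q_{t,\alpha}F\|_0\le\|P_\alpha F\|_0$ for every $F$, and Fatou's lemma gives
\begin{align*}
\limsup_{t\to-\infty}((\lambda-\Lambda_t)F,F)&=\limsup_{t\to-\infty}\int_0^\lambda\|Q_{t,\alpha}F\|_0^2\,d\alpha\\
&\le\int_0^\lambda\|P_\alpha F\|_0^2\,d\alpha=((\lambda-\Lambda)F,F).
\end{align*}
Since $0\le\Lambda-\Lambda_t\le\lambda$, it follows that $\|(\Lambda-\Lambda_t)F\|_0^2\le\lambda((\Lambda-\Lambda_t)F,F)\to0$. \qed

\section{Proof of the Filtration theorem}

We begin with a normalization. Since the norms are equivalent, there is $\kappa\ge-a$ such that $\|\xi\|_0\le e^\kappa\|\xi\|_{-1}$ for all $\xi\in B^*$. By convexity, $e^{-\kappa t}\|\xi\|_t$ is decreasing for $t\le-1$. By duality, $e^{\kappa t}\|v\|_t$ is increasing there for all $v\in B$. Replacing $\|v\|_t$ by $e^{\kappa t}\|v\|_{t-1}$ and $a$ by $a+\kappa$ affects none of the assertions. So we may assume that $a\ge0$ and that $\|v\|_t$ is increasing for $t\le0$.

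For integers $j\ge0$ write $|\cdot|_j:=\|\cdot\|_{-j}$. Then $|v|_j$ is decreasing in $j$, while $|\xi|_j$ is increasing and logarithmically convex in $j$. We want to split a vector into a part of controlled size and a part that decays exponentially in $j$. We first do this on a finite range of indices.

\begin{lemma}\label{le:finite}
Let $0\le c<b$. There is a constant $C=C(c,b)$ such that for all integers $1\le m<N$, every $v\in B$ can be written as $v=w+u$ with
$$
|w|_j\le Ce^{b(m-j)}|v|_m\quad(1\le j\le m),\qquad|u|_j\le Ce^{c(m-j)}|v|_m\quad(m<j\le N).
$$
\end{lemma}

\begin{proof}
Put $\rho_j:=\max\{e^{c(m-j)},e^{b(m-j)}\}$ and give $B^N$ the norm $\max_{1\le j\le N}|v_j|_j/\rho_j$. It suffices to bound, by a constant times $|v|_m$, the distance from the vector $(0,\dots,0,v,\dots,v)$ with $m$ zeros to the diagonal $\{(w,\dots,w)\}$. By the Hahn-Banach theorem, this distance is the supremum of $|\sum_{j>m}\xi_j(v)|$ over all $\xi_1,\dots,\xi_N\in B^*$ with
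$$
\sum_{j=1}^N\xi_j=0,\qquad\sum_{j=1}^N\rho_j|\xi_j|_j\le1.
$$
Fix such functionals and put $\eta_j:=\sum_{i>j}\xi_i$, so that $\eta_0=\eta_N=0$. We have to bound $|\eta_m|_m$.

Define $D_j(\eta):=\rho_j|\eta|_j-\rho_{j-1}|\eta|_{j-1}$. Since $\eta_{j-1}-\eta_j=\xi_j$ and $\rho_{j-1}\le e^b\rho_j$, the triangle inequality gives
$$
D_j(\eta_{j-1})-D_j(\eta_j)\le\rho_j|\xi_j|_j+\rho_{j-1}|\xi_j|_{j-1}\le(1+e^b)\rho_j|\xi_j|_j.
$$
Summing over $1\le j\le N$ and regrouping the terms, we get
\begin{equation}\label{eq:sum}
\sum_{j=1}^{N-1}\big(D_{j+1}(\eta_j)-D_j(\eta_j)\big)\le1+e^b.
\end{equation}
For fixed $\eta$, the sequence $\rho_j|\eta|_j$ is logarithmically convex, hence convex. So every term in \eqref{eq:sum} is non-negative. The term with $j=m$ is
$$
e^{-c}|\eta_m|_{m+1}-2|\eta_m|_m+e^b|\eta_m|_{m-1}\ge(e^{-c}-e^{-b})|\eta_m|_{m+1}\ge(e^{-c}-e^{-b})|\eta_m|_m,
$$
where we used that $e^{-b}|\eta|_{m+1}+e^b|\eta|_{m-1}\ge2|\eta|_m$ by logarithmic convexity. Thus $|\eta_m|_m\le(1+e^b)/(e^{-c}-e^{-b})$, and any larger number serves as $C$.
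\end{proof}

We have no compactness with which to let $N\to\infty$. Instead we use an iteration of Mittag-Leffler type.

\begin{lemma}\label{le:infinite}
Let $0\le c<b$. There is a constant $C'=C'(c,b)$ such that for every integer $m\ge1$ and every $v\in B$ there is $u\in B$ with
$$
|v-u|_1\le C'e^{bm}|v|_m,\qquad|u|_j=O(e^{-cj})\quad\text{as }j\to\infty.
$$
\end{lemma}

\begin{proof}
We may assume that $|v|_m=1$. Fix numbers $b=b_1>c_1>b_2>c_2>\dots>c$ and put $C_k:=C(c_k,b_k)$. Starting from $m_0=m$ and $\delta_0=1$, choose integers $m_k>m_{k-1}$ so large that
\begin{equation}\label{eq:choice}
\delta_k:=C_ke^{c_k(m_{k-1}-m_k)}\delta_{k-1}\quad\text{satisfies}\quad C_{k+1}e^{b_{k+1}m_k}\delta_k\le2^{-k},\qquad k\ge1.
\end{equation}
This is possible because $b_{k+1}<c_k$. Put $u_0:=v$, and split $u_{k-1}=w_k+u_k$ by Lemma \ref{le:finite} with the parameters $(c_k,b_k,m_{k-1},m_k)$ in place of $(c,b,m,N)$. By induction, $|u_k|_{m_k}\le\delta_k$. For $k\ge1$, \eqref{eq:choice} now gives
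\begin{align*}
|w_{k+1}|_j&\le2^{-k}e^{-cj},\qquad1\le j\le m_k,\\
|u_{k+1}|_j&\le2^{-k}e^{-cj},\qquad m_k<j\le m_{k+1}.
\end{align*}
In particular, $\sum w_k$ converges in $B$. Put $u:=v-\sum_{k\ge1}w_k$. Then $|v-u|_1\le C_1e^{bm}+1$. If $k\geq1$ and $m_k<j\le m_{k+1}$, we write $u=u_{k+1}-\sum_{i\ge k+1}w_{i+1}$ and obtain $|u|_j\le2^{1-k}e^{-cj}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:F}]
If (i) holds, then $|\xi(v)|\le\|\xi\|_0\,e^{-at}\|v\|_t$ for $t\le0$, which gives (ii). It is clear that (ii) implies (iii).

Assume (iii), with $\xi\neq0$, and let $a<c<b$. Given $v$ and $m$, take $u$ from Lemma \ref{le:infinite}. Since $\|u\|_t$ is increasing, we have $\|u\|_t=O(e^{ct})$, and so $\xi(u)=0$. Hence
$$
|\xi(v)|=|\xi(v-u)|\le C'|\xi|_1e^{bm}|v|_m.
$$
This means that $\|\xi\|_{-m}\le C'|\xi|_1e^{bm}$ for all $m\ge1$. We conclude as in \cite{BL,NW}. The convex function $\log\|\xi\|_t+bt$ is bounded from above along a sequence tending to $-\infty$, so it is increasing. Letting $b$ decrease to $a$, we get (i).

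Finally, the space $\{v:\int_{-\infty}^0e^{-pat}\|v\|_t^p\,dt<\infty\}$ contains all the vectors in (iii), and its elements satisfy the condition in (ii). So its annihilator is described by (i). The last assertion follows because $e^{-at}\|[v]\|_t$ is the supremum of $|\xi(v)|/(e^{at}\|\xi\|_t)$ over the non-zero $\xi$ in this annihilator.
\end{proof}

\section{The exponents $p<1$ and $p>2$, and the failure of concavity}

In this last section we prove parts (2) and (3) of Theorem A. In all the examples that we use, $W_\alpha=S_\alpha=J_\alpha$. The upper bound passes from $S_\alpha$ to $J_\alpha$ when it is applied to every element of $F+J_\alpha$. So the last sentence of Theorem A needs no separate proof.

\subsection{The upper bound for $p<1$}

The Hahn-Banach theorem is no longer available, and we split $F$ by a Cauchy integral instead. We need the following standard inequality of Plancherel-P\'olya type.

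\begin{lemma}\label{le:PP}
If $0<p\le1$ and $g$ is holomorphic on the strip $\Sigma=\{|\re w-c|<\delta\}$, then
$$
\Big(\int_\R|g(c+iy)|\,dy\Big)^p\le\delta^{p-2}\int_\Sigma|g|^p\,d\sigma.
$$
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$ let $g_j$ be the maximum of $|g(c+iy)|$ over $j\delta\le y\le(j+1)\delta$. The left-hand side is at most $\delta^p\sum_j g_j^p$. By the submean inequality, $\pi\delta^2g_j^p$ is at most the integral of $|g|^p$ over the part of $\Sigma$ where $(j-1)\delta<\operatorname{Im}w<(j+2)\delta$. Each point lies in at most $3<\pi$ of these rectangles.
\end{proof}

\begin{theorem}\label{th:small}
Let $0<p<1$, $0<\alpha<\lambda$, $t<s$ and $\ell:=\alpha(s-t)$. For every $F\in A^p$ there is $\tilde F\in F+W_\alpha$ with
$$
\|\tilde F\|_s^p\le C_p(1+\ell)^{1-p}e^{\ell}\,\|F\|_t^p.
$$
\end{theorem}

Applied to all the elements of a class modulo $W_\alpha$, this gives the upper bound in Theorem A (2).

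\begin{proof}
Since $\|\cdot\|_s$ increases with $s$, the case $\ell<1$ follows from the case $\ell=1$ after enlarging $C_p$. So assume that $R:=1+\ell\ge2$. Put
$$
\theta(x):=s+\frac{1+Rx}{\alpha},\qquad\text{so that}\qquad\theta(-1)=t,\quad\theta(-1/R)=s.
$$

\emph{Step 1: extension to a half-plane.} The map $\zeta=(1+w)/(1-w)$ sends the half-plane $\re w<0$ onto $\DD$, and $-1$ to $0$. It satisfies
$$
|\zeta'(w)|^2=\frac4{|1-w|^4},\qquad1-|\zeta|^2=\frac{-4\re w}{|1-w|^2}\le4|\re w|.
$$
We apply Lemma \ref{le:ext} to the harmonic function $\theta(\re w)$ and use \eqref{eq:ext} twice, with $r=0$ and with $1-r^2=\min\{1,4/R\}$. This gives a holomorphic family $V_w$, $\re w<0$, with $V_{-1}=F$ and
\begin{align}
\int_{\re w<0}\frac{\|V_w\|^p_{\theta(\re w)}}{|1-w|^4}\,d\sigma&\le\frac\pi4\,\|F\|_t^p,\label{eq:all}\\
\int_{-1/R<\re w<0}\frac{\|V_w\|^p_{\theta(\re w)}}{|1-w|^4}\,d\sigma&\le\frac\pi R\,\|F\|_t^p.\label{eq:strip}
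\end{align}
By \eqref{eq:all} and the submean inequality in $(z,w)$, we have $|V_w(z)|\le C|1-w|^{4/p}$ when $z$ stays in a compact subset of a chart and $\re w$ stays in a compact subset of $(-\infty,0)$.

\smallskip

\emph{Step 2: the splitting.} Let $q:=\lceil4/p\rceil+1$ and
$$
K(w):=\frac{e^{(R+1)(w+1)/p}}{w+1}\Big(\frac2{1-w}\Big)^q.
$$
The only pole of $K$ in the half-plane is at $-1$, with residue $1$. Moreover,
\begin{equation}\label{eq:K}
|K(w)|^p\le2^{p(q+1)}\,\frac{e^{(R+1)(\re w+1)}}{|1-w|^4}\qquad\text{if }\re w<0,\ |w+1|\ge\tfrac12.
\end{equation}
For $c<0$, $c\ne-1$, consider
$$
\frac1{2\pi}\int_\R V_{c+iy}\,K(c+iy)\,dy.
$$
The integrand is $O(|y|^{-2})$ as $|y|\to\infty$, locally uniformly in $z\in X$ and $c<0$. So the integral is a holomorphic section of $E$, and the line of integration may be shifted. By the residue theorem, the integral equals one section $\tilde F$ for all $-1<c<0$ and another section $u$ for all $c<-1$, and $\tilde F-u=F$.

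\smallskip

\emph{Step 3: the estimates.} For each $z$, apply Lemma \ref{le:PP} to $g(w)=V_w(z)K(w)$ on the strip $-1/R<\re w<0$. On this strip we have $|w+1|\ge1/2$ and $e^{-\phi_s}\le e^{-\phi_{\theta(\re w)}}$. Integrating over $X$ and using \eqref{eq:K} and \eqref{eq:strip}, we get
$$
\|\tilde F\|_s^p\le(2R)^{2-p}\,2^{p(q+1)}e^{R+1}\,\frac\pi R\,\|F\|_t^p=C_p(1+\ell)^{1-p}e^\ell\,\|F\|_t^p.
$$
The same argument on the strip $x<\re w<x+2$, where $x\le-4$, with \eqref{eq:all} in place of \eqref{eq:strip}, gives
$$
\|u\|^p_{\theta(x)}\le Ce^{(R+1)x}
$$
with $C$ independent of $x$. Thus $u\in A^p$, and $e^{-\alpha\theta(x)}\|u\|^p_{\theta(x)}=O(e^x)$ is integrable at $-\infty$. By \eqref{eq:fub}, $\tilde F-F=u\in W_\alpha$.
\end{proof}

\noindent\textbf{Remark.} \emph{The proofs of Theorem A (1) and Theorem \ref{th:small} use only that $\phi_{\re\tau}(z)$ is psh in $(z,\tau)$ and that $\phi_s\le\phi_t\le\phi_s+\lambda(s-t)$ for $t\le s$. Both results therefore hold for every such family of $p$-weights, if $W_\alpha$ is defined by the finiteness of the left-hand side of \eqref{eq:fub}.}

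\subsection{The lower bound for $p<1$}

By Example \ref{ex:flat}, it suffices to consider large $\ell$. The positive constants $c,C$ below depend only on $p$. Take
$$
X=\DD,\quad\phi=0,\quad G=\log|z|^2,\quad s=0,\quad t=-\log4,\quad\alpha=\ell/\log4,
$$
and any $\lambda>\alpha$. Let $k$ be the least integer with $pk/2>\alpha-1$. Then $W_\alpha=J_\alpha$ consists of the functions in $A^p$ that vanish to order at least $k$ at the origin. We have $k\ge c\ell$ and $e^\ell=4^\alpha\le4\cdot2^{pk}$. Put $q:=\lfloor2/p\rfloor+1$ and
$$
F(z):=\Big(\frac{1-(2z)^k}{1-2z}\Big)^q.
$$
Since $pq>2$,
\begin{equation}\label{eq:low1}
\lim_{\lambda\to\infty}\|F\|_t^p=\int_{|z|<1/2}|F|^pd\sigma\le\int_\DD\min\Big\{k,\frac2{|1-w|}\Big\}^{pq}d\sigma\le Ck^{pq-2}.
\end{equation}

Now let $\tilde F\in F+W_\alpha$. Then $(1-2z)^q\tilde F=1-z^kg$ with $g$ holomorphic on $\DD$. The function $g-z^{-k}$ vanishes to order at least $q$ at $1/2$, so
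$$
|g^{(q-1)}(1/2)|=k(k+1)\cdots(k+q-2)\,2^{k+q-1}\ge k^{q-1}2^k.
$$
By Cauchy's inequality, $|g|\ge ck^{q-1}2^k$ at some point of $\{|z|\le5/8\}$. Since $|g|^p$ is subharmonic, its mean over each circle $|z|=r$ with $3/4\le r<1$ is at least $ck^{p(q-1)}2^{pk}$. Hence
$$
3^{pq}\int_\DD|\tilde F|^pd\sigma\ge\int_\DD|z^kg|^pd\sigma-\pi\ge ck^{p(q-1)-1}2^{pk}-\pi.
$$
For large $\ell$ we get $M_\alpha(F,0)\ge ck^{p(q-1)-1}e^\ell$, independently of $\lambda$. Together with \eqref{eq:low1}, this gives
$$
\Gamma_p(\ell)\ge\lim_{\lambda\to\infty}\frac{M_\alpha(F,0)}{e^\ell\|F\|_t^p}\ge ck^{1-p}\ge c\,\ell^{1-p}.
$$
The proof of Theorem A (2) is complete. \qed

\subsection{The case $p>2$}

Fix $\ell>0$, put $\rho:=e^{-\ell/2}$, and let $N$ be a positive integer. Take
$$
X=\DD,\quad F=1-(z/\rho)^N,\quad\phi=\log|F|^2,\quad G=\log|z|^2,\quad\alpha=1,\quad s=0,\quad t=-\ell,
$$
and any $\lambda>1$. Then $F\in A^p$, $W_1=J_1=\{u\in A^p:u(0)=0\}$, and
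$$
\lim_{\lambda\to\infty}\|F\|_t^p=\int_{|z|<\rho}|F|^{p-2}d\sigma\le2^{p-2}\pi.
$$
Every element of $A^p$ vanishes at the zeros of $F$, which are simple. So each $\tilde F\in F+W_1$ has the form $Fg$, with $g$ holomorphic and $g(0)=1$. On a circle $|z|=r\in(\rho,1)$, the mean of $\log|F|$ is $N\log(r/\rho)$ and the mean of $\log|g|$ is non-negative. By Jensen's inequality,
$$
\|\tilde F\|_0^p=\int_\DD|F|^{p-2}|g|^pd\sigma\ge2\pi\int_\rho^1(r/\rho)^{N(p-2)}\,r\,dr.
$$
The right-hand side tends to infinity with $N$, which proves Theorem A (3). \qed

\subsection{Concavity fails in $L^1$}

Let $G$ be a negative psh function on a pseudoconvex domain. Guan's theorem \cite{Gu} says that the minimal $L^2$-integral over $\{G<t\}$ of a germ modulo $\mathcal I(\alpha G)_o$ is concave in $e^{\alpha t}$, when it is finite. One might hope that the monotonicity in Theorem A comes from such a statement in $L^p$. For $p=1$ it does not. On the disc of radius $2$, take $G=\log|z/2|^2$ and $\alpha=3/2$. Then $\mathcal I_1(\alpha G)_0=(z^2)$, and $e^{\alpha t}$ is a constant multiple of $\rho^3$, where $\rho$ is the radius of $\{G<t\}$.

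\begin{proposition}\label{pr:conc}
Let $I(\rho)$ be the minimum of $\frac1\pi\int_{|z|<\rho}|f|\,d\sigma$ over all holomorphic functions $f=1+2z+O(z^2)$ on $\{|z|<\rho\}$. Then $I(\rho)$, $0<\rho<2$, is not a concave function of $\rho^3$.
\end{proposition}

\begin{proof}
Let $f$ be a competitor and let $L(r)$ be the mean of $|f|$ over $|z|=r$. Cauchy's formula gives $L(r)\ge2r$. For $r<1$ we have $f/(1+z)=1+z+O(z^2)$, so the mean of $f\cdot(1+\bar z)/(1+z)$ over $|z|=r$ is $1+r^2$. Thus $L(r)\ge1+r^2$. Equality holds if and only if $f/(1+z)^2\ge0$ on the circle, that is, if and only if $f=(1+z)^2$.

It follows that $I(\rho)=\rho^2+\rho^4/2$ for $\rho\le1$. So $I(1)=3/2$, and the left derivative of $I$ with respect to $\rho^3$ at $\rho=1$ is $4/3$. For $\rho>1$, the two bounds for $L$ give
$$
I(\rho)\ge\frac32+\int_1^\rho4r^2\,dr=\frac32+\frac43(\rho^3-1).
$$
Equality would force the minimizer to be $(1+z)^2$, for which $L(r)=1+r^2>2r$ when $r>1$. So the inequality is strict, which is impossible for a concave function of $\rho^3$.
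\end{proof}

We do not know for which $p\in(1,2)$, if any, the concavity holds, nor do we know the exact value of $\Gamma_p(\ell)$ for $p<1$.

\end{document}
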